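\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{A short proof of the classification of dualities and endomorphisms of pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PC}{\mathcal{PC}^n}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract}\quad
Xu, Li and Leng proved that, for $n\ge2$, every non-constant endomorphism of the lattice of closed pseudo-cones in $\R^n$ is induced by a linear map. Equivalently, this lattice has only one duality up to linear maps. We give a short, self-contained proof of their theorem. It treats all $n\ge2$ at once and does not use the fundamental theorem of affine geometry.
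\end{quote}

\section{Introduction}\label{Sec:Intro}

Many dualities of convex geometry are determined, up to linear maps, by the way they act on inclusions. For convex bodies with the origin in the interior this is a theorem of B\"or\"oczky and Schneider \cite{BS}, and Artstein-Avidan and Milman \cite{AM} gave a corresponding characterization of the Legendre transform. A harder problem is to find all endomorphisms of the underlying lattice, since these need not be bijective. It was solved by Gruber \cite{Gr91,Gr92} for convex bodies and for norms, in \cite{BS} for the class mentioned above, by Schneider \cite{Sch08} for closed convex cones, and by Slomka \cite{Slo} for closed convex sets. This paper concerns the solution of Xu, Li and Leng \cite{XLL} for pseudo-cones.

A \textit{closed pseudo-cone} is a nonempty closed convex set $K\subset\R^n$ that misses the origin $o$ and satisfies $\lambda K\subset K$ for all $\lambda\ge1$. Let $\PC$ consist of these sets together with $\emptyset$ and $\R^n$. Ordered by inclusion, $\PC$ is a lattice, with operations
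\begin{equation}\label{eq:lattice}
K\land L=K\cap L,\qquad
K\lor L=\begin{cases}\cl[K,L]&\text{if }o\notin\cl[K,L],\\ \R^n&\text{otherwise,}\end{cases}
\end{equation}
where $\cl[K,L]$ is the closed convex hull of $K\cup L$. It carries the duality
\[
K^\ast=\{u\in\R^n:\langle u,y\rangle\le-1\text{ for all }y\in K\}.
\]
This operation, now called copolarity, has also been studied by Rashkovskii \cite{Ras}, by Artstein-Avidan, Sadovsky and Wyczesany \cite{ASW}, and by Schneider \cite{Sch24,Sch25}. We give new proofs of the following three results of \cite{XLL}.

\begin{Thm}\label{Thm:Dual}
Let $n\ge2$. The maps $\tau\colon\PC\to\PC$ with
\[
\tau(K\land L)=\tau(K)\lor\tau(L),\qquad \tau(K\lor L)=\tau(K)\land\tau(L)
\]
for all $K,L\in\PC$ are exactly the constant maps and the maps $K\mapsto g(K^\ast)$, $g\in\GL(n)$.
\end{Thm}

\begin{Cor}\label{Cor:Inv}
Let $n\ge2$. The inclusion-reversing involutions of $\PC$ are exactly the maps $K\mapsto g(K^\ast)$ with $g\in\GL(n)$ symmetric.
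\end{Cor}

The symmetry of $g$ is not stated in \cite[Corollary 1.2]{XLL}, but it is needed for the map to be an involution. Both results follow from the description of the endomorphisms.

\begin{Thm}\label{Thm:Endo}
Let $n\ge2$. The maps $\varphi\colon\PC\to\PC$ with
\[
\varphi(K\land L)=\varphi(K)\land\varphi(L),\qquad \varphi(K\lor L)=\varphi(K)\lor\varphi(L)
\]
for all $K,L\in\PC$ are exactly the constant maps and the maps $K\mapsto g(K)$, $g\in\GL(n)$.
\end{Thm}

The only earlier proof known to us is the original one \cite[Section 4]{XLL}, which takes twenty-one lemmas. Two inductions over flats, both based on countability, show there that $\varphi(\emptyset)=\emptyset$ and, for $n\ge3$, that rays go to rays. The resulting point map is then studied at infinity and, for $n=2$, also at the origin. Finally it is shown to satisfy the hypotheses of the fundamental theorem of affine geometry.

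The present proof works with half-spaces as well as rays, and has three steps.
\begin{enumerate}
\item A non-constant endomorphism is injective. We prove this first, before anything is known about the shape of its values.
\item Rays go to rays. Given injectivity, a supporting hyperplane argument shows that the dimension of the image increases at every step of a suitable chain of $n$ pseudo-cones. The plane needs no separate treatment.
\item By duality, half-spaces go to half-spaces. The two point maps so obtained preserve the values $0$ and $1$ of the inner product, and linearity is read off from a pair of dual bases.
\end{enumerate}
Apart from linear algebra, only the basic separation and support properties of convex sets are used.

Several ingredients have earlier sources. The plan of recovering an endomorphism from a point map, and the use of a countable base of $\R^n$, are due to Gruber \cite{Gr91}. The end of the proof of Lemma \ref{Lem:Inj} adapts the way in which \cite[Lemma 4.17]{XLL} isolates a point by the images of two half-planes, and Theorem \ref{Thm:Final} is obtained much as \cite[Theorem 4.24]{XLL}. Dimensions of images are also compared along chains in \cite{XLL} and in the Dimension Lemma of Allgaier and Weisshaupt \cite{AW}. Those arguments count uncountable families and need codimension at least two; Lemma \ref{Lem:Local} replaces them and works in codimension one. The proof of $K^{\ast\ast}=K$ is taken from Schneider \cite[Section 3]{Sch24}.

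Section \ref{Sec:Pre} fixes the notation and proves one lemma on convex sets. Section \ref{Sec:PC} contains the elementary facts about $\PC$ and reduces Theorem \ref{Thm:Dual} and Corollary \ref{Cor:Inv} to Theorem \ref{Thm:Endo}, which is proved in Section \ref{Sec:Endo}.

\section{Preliminaries and notation}\label{Sec:Pre}

We write $[A,B]$ for the convex hull of $A\cup B$, identifying points with singletons, and $\cl$, $\interior$, $\bd$, $\aff$ for closure, interior, boundary and affine hull. The dimension of a nonempty convex set is that of its affine hull. For $x,u\in\R^n\setminus\{o\}$, put
\[
\overline x=\{\lambda x:\lambda\ge1\},\qquad H_u=\{z\in\R^n:\langle z,u\rangle\ge1\}.
\]
Both sets are closed pseudo-cones. By a \textit{ray} we always mean a set of the form $\overline x$. Every closed pseudo-cone contains a ray, and the one-dimensional closed pseudo-cones are exactly the rays.

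A map satisfying the two identities of Theorem \ref{Thm:Endo} is an \textit{endomorphism}. It preserves inclusions, since $K\subset L$ means $K\land L=K$.

\begin{Lem}\label{Lem:Local}
Let $A,B,L,M$ be nonempty closed convex subsets of an affine subspace $W\subset\R^n$, with $\dim M=\dim W$. If
\[
A\cap L=B\cap L=M\qquad\text{and}\qquad L\subset\cl[A,B],
\]
then $L=M$.
\end{Lem}

\begin{proof}
Interiors and boundaries are taken in $W$. Suppose $b\in L\setminus M$, and choose $a\in\interior M$. There is a point $p\in\bd M$ strictly between $a$ and $b$. Since $a\in\interior L$ and $b\in L$, we have $p\in\interior L$. A supporting hyperplane of $M$ at $p$ gives a non-constant affine function $\ell$ on $W$ with $\ell(p)=0$ and $\ell\le0$ on $M$. Then $\ell(a)<0$, and so $\ell(b)>0$.

Let $z\in A$. For small $\varepsilon>0$ the point $(1-\varepsilon)p+\varepsilon z$ lies in $A\cap L=M$, whence $\ell(z)\le0$. The same holds for $z\in B$. Thus $\ell\le0$ on $\cl[A,B]$. This set contains $b$, a contradiction.
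\end{proof}

\section{Pseudo-cones and the duality}\label{Sec:PC}

The first lemma is known \cite{ASW,Sch24,XLL}; we include the proof to keep the paper self-contained.

\begin{Lem}\label{Lem:Basic}
The class $\PC$ is a lattice with the operations \eqref{eq:lattice}, and $\ast$ is an inclusion-reversing involution of $\PC$.
\end{Lem}

\begin{proof}
Let $K,L\in\PC$. Clearly $K\cap L\in\PC$. For $\lambda\ge1$ we have $\lambda\cl[K,L]=\cl[\lambda K,\lambda L]\subset\cl[K,L]$. Hence $\cl[K,L]$ belongs to $\PC$ if it misses $o$. If it contains $o$, then $\R^n$ is the only member of $\PC$ containing $K$ and $L$. This proves \eqref{eq:lattice}.

By its definition, $\ast$ maps $\PC$ into itself, reverses inclusions, exchanges $\emptyset$ and $\R^n$, and satisfies $K\subset K^{\ast\ast}$. Let $K$ be a closed pseudo-cone and $x\notin K$. Then $K$ misses the compact segment $[o,x]$. By strong separation, there are $u\in\R^n$ and $\alpha\in\R$ with
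\[
\langle y,u\rangle\le\alpha<\langle z,u\rangle\qquad\text{for all }y\in K,\ z\in[o,x].
\]
Taking $z=o$ shows $\alpha<0$, so we may rescale to $\alpha=-1$. Then $u\in K^\ast$ and $\langle x,u\rangle>-1$, so that $x\notin K^{\ast\ast}$.
\end{proof}

The duality exchanges rays and half-spaces, since $(\overline{-u})^\ast=H_u$. We also need their meets and joins.

\begin{Lem}\label{Lem:RayHalf}
Let $x,u\neq o$ and $\lambda>1$.

(i) If $\langle x,u\rangle=1$, then $\overline x\land\lambda H_u=\overline{\lambda x}$ and $\overline x\lor\lambda H_u=H_u$.

(ii) If $\langle x,u\rangle=0$, then $\overline x\land H_u=\emptyset$ and $\overline x\lor H_u=\R^n$.
\end{Lem}

\begin{proof}
The meets are immediate. If $\langle z,u\rangle>\langle x,u\rangle$, then $x+s(z-x)\in\lambda H_u$ for large $s$, so $z\in[x,\lambda H_u]$. Hence $\cl[\overline x,\lambda H_u]$ contains $\{z:\langle z,u\rangle\ge\langle x,u\rangle\}$. In case (i), this half-space is $H_u$, which contains both $\overline x$ and $\lambda H_u$. In case (ii), it contains $o$, and therefore $o\in\cl[\overline x,H_u]$.
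\end{proof}

\begin{proof}[\textbf{Theorem \ref{Thm:Endo} implies Theorem \ref{Thm:Dual} and Corollary \ref{Cor:Inv}}]
An order-reversing involution of a lattice turns least upper bounds into greatest lower bounds and conversely. In particular, $\ast$ interchanges $\lor$ and $\land$. So $\tau$ interchanges $\lor$ and $\land$ if and only if $\varphi(K)=\tau(K^\ast)$ is an endomorphism. As $\tau(K)=\varphi(K^\ast)$, Theorem \ref{Thm:Dual} follows.

An inclusion-reversing involution of $\PC$ is not constant, so it has the form $\tau(K)=g(K^\ast)$ with $g\in\GL(n)$. Any map of this form reverses inclusions, and the identity $(gK)^\ast=g^{-t}K^\ast$ gives $\tau(\tau(K))=gg^{-t}K$. Testing on rays, we see that $\tau$ is an involution if and only if $g=g^t$.
\end{proof}

\section{Endomorphisms}\label{Sec:Endo}

Constant maps and the maps $K\mapsto g(K)$, $g\in\GL(n)$, are endomorphisms by \eqref{eq:lattice}. For the converse, let $n\ge2$ and let $\varphi$ be any non-constant endomorphism of $\PC$.

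\begin{Lem}\label{Lem:Inj}
The map $\varphi$ is injective.
\end{Lem}

\begin{proof}
Suppose $\varphi(K)=\varphi(L)$ with $L\not\subset K$. Choose $x\in L\setminus K$ with $x\ne o$; this is possible also for $L=\R^n$, since $K$ is closed. For the same reason, $\overline x\land K\subset\overline{\lambda x}$ for some $\lambda>1$. Then
\[
\varphi(\overline x)=\varphi(\overline x\land L)=\varphi(\overline x\land K)\subset\varphi(\overline{\lambda x})\subset\varphi(\overline x),
\]
so $\varphi(\overline x)=\varphi(\overline{\lambda x})$.

If $y$ is linearly independent of $x$, choose $u$ with $\langle x,u\rangle=\langle y,u\rangle=1$. Lemma \ref{Lem:RayHalf}(i) gives successively
\begin{gather*}
\varphi(H_u)=\varphi(\overline x\lor\lambda H_u)=\varphi(\overline{\lambda x}\lor\lambda H_u)=\varphi(\lambda H_u),\\
\varphi(\overline y)=\varphi(\overline y\land H_u)=\varphi(\overline y\land\lambda H_u)=\varphi(\overline{\lambda y}).
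\end{gather*}
Repeating this with one such $y$ in the role of $x$, we reach the nonzero multiples of $x$ as well. Hence $\varphi(\overline y)=\varphi(\overline{\lambda^ky})$ for all $y\ne o$ and all integers $k\ge1$. Taking $k$ large, we obtain
\begin{equation}\label{eq:collapse}
\varphi(\overline y)\subset\varphi(H_u)\qquad\text{whenever }\langle y,u\rangle>0.
\end{equation}

Fix orthonormal vectors $e_1,e_2$. For $t\in\R$ put $y_t=e_1+te_2$ and $u_t=e_2-te_1$, so that $\langle y_s,u_t\rangle=s-t$. If $\varphi(\overline{y_t})=\varphi(\emptyset)$ for some $t$, then Lemma \ref{Lem:RayHalf}(ii) gives
\[
\varphi(H_{\pm u_t})=\varphi(\overline{y_t}\lor H_{\pm u_t})=\varphi(\R^n).
\]
Then $\varphi(\emptyset)=\varphi(H_{u_t}\land H_{-u_t})=\varphi(\R^n)$, which is impossible because $\varphi$ preserves inclusions and is not constant. So for every $t$ we can choose a point $p_t\in\varphi(\overline{y_t})\setminus\varphi(\emptyset)$.

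By \eqref{eq:collapse}, the closed set $F_t=\varphi(H_{u_t})\cup\varphi(H_{-u_t})$ contains $p_s$ for all $s\neq t$. It does not contain $p_t$, since $\varphi(\overline{y_t})\cap\varphi(H_{\pm u_t})=\varphi(\emptyset)$. Choose a ball $B_t$ with rational centre and radius that contains $p_t$ and misses $F_t$. For $s\ne t$ we have $p_s\in B_s\setminus B_t$. Thus $t\mapsto B_t$ maps $\R$ injectively into a countable set, a contradiction.
\end{proof}

Since $\varphi(K)\subset\varphi(L)$ means $\varphi(K\land L)=\varphi(K)$, injectivity yields
\begin{equation}\label{eq:order}
K\subset L\iff\varphi(K)\subset\varphi(L).
\end{equation}
Moreover, the image of a closed pseudo-cone lies strictly between $\varphi(\emptyset)$ and $\varphi(\R^n)$, so it is again a closed pseudo-cone.

\begin{Lem}\label{Lem:Rays}
The map $\varphi$ sends rays to rays, and $\varphi(\emptyset)=\emptyset$.
\end{Lem}

\begin{proof}
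Extend a given $x\ne o$ to a basis $x_1=x,x_2,\dots,x_n$, and write $z_1,\dots,z_n$ for the coordinates of a point $z$ in this basis. The closed pseudo-cones
\[
K_k=\{z:z_1\ge1,\ z_j=0\text{ for all }j>k\},\qquad k=1,\dots,n,
\]
form an increasing chain with $K_1=\overline x$. As $t$ decreases to $0$, the set $tK_k$ grows, so the integer $\dim\varphi(tK_k)$ is eventually constant. Hence we can fix $t\in(0,1)$ such that
\[
d_k:=\dim\varphi(tK_k)=\dim\varphi(2tK_k)\qquad\text{for all }k.
\]
Clearly $1\le d_1\le\dots\le d_n\le n$.

Suppose $d_k=d_{k+1}$ for some $k<n$. Consider the closed pseudo-cones
\[
M=2tK_k,\quad L=tK_k,\quad N=tK_{k+1},\quad A_\pm=\{z\in N:z_1\pm z_{k+1}\ge2t\}.
\]
We have $A_\pm\land L=M$. Also $L\subset A_+\lor A_-$, because each $z\in L$ is the midpoint of the two points $z\pm tx_{k+1}\in A_\pm$. The images of all these sets lie in the closed convex set $\varphi(N)$, which misses $o$. Therefore
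\[
\varphi(A_\pm)\cap\varphi(L)=\varphi(M),\qquad
\varphi(L)\subset\varphi(A_+)\lor\varphi(A_-)=\cl[\varphi(A_+),\varphi(A_-)].
\]
Since $\dim\varphi(M)=d_k=d_{k+1}=\dim\varphi(N)$, Lemma \ref{Lem:Local} applies in $W=\aff\varphi(N)$. It gives $\varphi(L)=\varphi(M)$, contrary to Lemma \ref{Lem:Inj}.

Thus $1\le d_1<\dots<d_n\le n$, which forces $d_1=1$. The closed pseudo-cone $\varphi(\overline x)\subset\varphi(tK_1)$ is therefore a ray.

By \eqref{eq:order}, neither of the rays $\varphi(\overline x)$ and $\varphi(\overline{-x})$ contains the other. Hence they are disjoint, and $\varphi(\emptyset)=\varphi(\overline x)\cap\varphi(\overline{-x})=\emptyset$.
\end{proof}

The map $\psi(K)=\varphi(K^\ast)^\ast$ is also a non-constant endomorphism, so Lemma \ref{Lem:Rays} applies to it. Consequently $\varphi(H_u)=\psi(\overline{-u})^\ast$ is the dual of a ray, that is, a half-space. We can thus define $f,h\colon\R^n\setminus\{o\}\to\R^n\setminus\{o\}$ by
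\[
\varphi(\overline x)=\overline{f(x)},\qquad \varphi(H_u)=H_{h(u)}.
\]
We also put $f(o)=o$.

\begin{Lem}\label{Lem:Pairing}
If $x,u\ne o$ and $\langle x,u\rangle\in\{0,1\}$, then $\langle f(x),h(u)\rangle=\langle x,u\rangle$.
\end{Lem}

\begin{proof}
Let $\langle x,u\rangle=1$. Then $\overline x=\overline{x/2}\land H_u$, so $\overline{f(x)}=\overline{f(x/2)}\cap H_{h(u)}$. By injectivity, this is a proper subset of the ray $\overline{f(x/2)}$. Its endpoint $f(x)$ therefore lies on $\bd H_{h(u)}$, which means $\langle f(x),h(u)\rangle=1$.

Let $\langle x,u\rangle=0$. The sets $\overline x$, $H_u$, $H_{-u}$ are pairwise disjoint. Since $\varphi(\emptyset)=\emptyset$, so are $\overline{f(x)}$, $H_{h(u)}$, $H_{h(-u)}$. As the two half-spaces are disjoint, $h(-u)$ is a negative multiple of $h(u)$. As the ray misses both, $\langle f(x),h(\pm u)\rangle\le0$. Hence $\langle f(x),h(u)\rangle=0$.
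\end{proof}

\begin{Lem}\label{Lem:Linear}
We have $f\in\GL(n)$.
\end{Lem}

\begin{proof}
Let $x,y$ be linearly independent. Extend them to a basis $x_1=x$, $x_2=y,\dots,x_n$, and let $u_1,\dots,u_n$ be the dual basis. By Lemma \ref{Lem:Pairing}, $\langle f(x_i),h(u_j)\rangle=\delta_{ij}$, so $h(u_1),\dots,h(u_n)$ is a basis. Each $\langle x+y,u_j\rangle$ is also $0$ or $1$, so the same lemma gives
\[
\langle f(x+y),h(u_j)\rangle=\langle x+y,u_j\rangle=\langle f(x)+f(y),h(u_j)\rangle\qquad\text{for all }j.
\]
Hence $f(x+y)=f(x)+f(y)$. This identity is trivial if $x=o$ or $y=o$. If $x,y$ are nonzero and span a line, choose $z$ outside that line. The cases already settled give
\[
f(x+y)+f(z)=f(x+y+z)=f(x)+f(y+z)=f(x)+f(y)+f(z).
\]
Thus $f$ is additive, and hence linear over the rationals.

Let $x\neq o$ and $0<r<t<s$ with $r,s$ rational. Applying $\varphi$ to $\overline{sx}\subset\overline{tx}\subset\overline{rx}$ shows that $f(tx)\in[rf(x),sf(x)]$. Letting $r,s\to t$, we get $f(tx)=tf(x)$. So $f$ is linear. It is invertible because $f(x)\ne o$ for $x\ne o$.
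\end{proof}

The next statement completes the proof of Theorem \ref{Thm:Endo}.

\begin{Thm}\label{Thm:Final}
For every $K\in\PC$, we have $\varphi(K)=f(K)$.
\end{Thm}

\begin{proof}
For $x\ne o$, \eqref{eq:order} gives
\[
x\in K\iff\overline x\subset K\iff\overline{f(x)}\subset\varphi(K)\iff f(x)\in\varphi(K).
\]
Since $f\in\GL(n)$, the sets $f(K),\varphi(K)\in\PC$ have the same nonzero points. Every member of $\PC$ is the closure of the set of its nonzero points, so they are equal.
\end{proof}

\end{document}
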